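# Holomorphic Torus Actions on Compactified Moduli Spaces of Super Stable Curves and Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all compactified moduli spaces of super stable curves, of any genus and with any number of Neveu–Schwarz and Ramond punctures, that carry a holomorphic $\mathbb C^*$-action rescaling the odd directions. There are exactly seventeen, and none of the others admits a holomorphic projection to its reduced space. In particular, compactified supermoduli space is not projected in genus zero once there are five Neveu–Schwarz punctures. For every projective target, the moduli spaces of non-constant super stable maps with at least four such punctures are not projected either. For projective spaces of dimension at least two, the only projected one is the space of lines in the plane. The main steps are a description of projections by kernels on the square of a nodal spin curve and a study of these kernels along a moving puncture.

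## 1 Introduction

Keßler, Sheshmani and Yau (2023a) have equipped the moduli spaces of super stable maps of genus zero and fixed tree type with torus actions that fix the reduced space and rescale its normal bundle. These actions are smooth, in general not holomorphic, and are built for one tree type at a time. The super Gromov–Witten invariants of Keßler, Sheshmani and Yau (2023b) are defined by the formula that localization would give if such an action existed on the entire algebraic moduli stack. The authors caution that this cannot be expected in full generality. In this article we decide exactly when it holds for moduli of curves, and we show that it fails for most moduli spaces of maps, already in genus zero.

A holomorphic action of this kind, which we call a *scaling action*, yields a holomorphic projection to the reduced space. The question is therefore part of the problem, coming from superstring perturbation theory, of which supermoduli spaces are projected. For smooth super Riemann surfaces, Donagi and Witten (2013) proved non-projectedness in genus $g\geq5$, and in genus $g\geq 2$ for even spin structures with one puncture. Further punctured cases of high genus are treated by Donagi and Ott (2023) and Wang (2025). Donagi and Noja (2026) and Corrêa, Donagi and Noja (2026) lowered the bound for unpunctured surfaces to $g\geq3$. Corrêa and Noja (2026) settled the compactified spaces of genus $g\geq2$ without punctures.

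All of these results need genus at least two. In genus zero and one the moduli spaces of smooth curves are affine, so their super versions are split, and any obstruction has to come from the boundary.

Recall that the stable supercurves of genus $g$ with $k$ Neveu–Schwarz (NS) punctures and an even number $r$ of Ramond punctures form a smooth proper Deligne–Mumford superstack $\overline{\mathcal M}_{g,k,r}$ of dimension
$$3g-3+k+r\;\big|\;2g-2+k+\tfrac r2 .$$
If $g\geq1$ and $r=0$, it is the disjoint union of an even part $\overline{\mathcal M}^{+}_{g,k,0}$ and an odd part $\overline{\mathcal M}^{-}_{g,k,0}$, which we count as separate moduli spaces. The first main result is:

**Theorem 4.3.1.** *For a moduli space of super stable curves the following are equivalent: it carries a scaling action; it is split; it is projected; it is one of the following seventeen spaces.*

- *$\overline{\mathcal M}_{0,k,r}$ with $k+\frac r2\leq4$,*
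- *$\overline{\mathcal M}^{\pm}_{1,1,0}$, $\overline{\mathcal M}^{\pm}_{1,2,0}$ and $\overline{\mathcal M}_{1,0,2}$,*
- *$\overline{\mathcal M}^{-}_{2,0,0}$.*

For the two unpunctured spaces of genus two we quote Corrêa and Noja (2026). All other cases are proved here, including the known ones. For $k\geq5$ we also show that $\overline{\mathcal M}_{0,k,0}$ has no non-trivial holomorphic $\mathbb C^*$-action at all, although its interior has a scaling action.

The proof starts from the description by Donagi and Witten (2014) of the first obstruction to splitting in terms of sections on $C\times C$ with a pole along the diagonal. We extend it to arbitrary punctures and to nodal curves. The seventeen cases other than genus two are then split by explicit formulas. For the converse, we take the residue of such a section at an NS puncture and let the puncture move. The residue turns out to be a holomorphic section of the spinor bundle, even where punctures collide. This excludes six small moduli spaces. Apart from $\overline{\mathcal M}^+_{2,0,0}$, every remaining space contains one of the six in a boundary stratum.

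Let $\overline{\mathcal M}_{g,k,r}(N,A)$ be the stack of super stable maps of class $A$ to a projective manifold $N$. If $N=G/P$ is a rational homogeneous space, then $A$ is a sum of classes of Schubert curves, and we denote their number by $|A|$. The second main result is:

**Theorem 5.2.1.** *Assume that $\overline{\mathcal M}_{g,k,r}(N,A)$ is not empty. It is not projected, and hence carries no scaling action, in each of the following cases:*

1. *$A\neq0$ and $k+\frac r2\geq4$;*
2. *$N=G/P$ and $2g+k+\frac r2+|A|\geq5$;*
3. *$N=\mathbb P^n$ with $n\geq2$ and $A\neq0$, except for the space of unpunctured lines in $\mathbb P^2$, which is split.*

The invariants of Keßler, Sheshmani and Yau (2023b) depend only on normal bundles and are not affected. In the cases above, however, they cannot be obtained by localizing a holomorphic scaling action on the moduli stack. For targets other than those in (3) we leave the cases with few punctures open, and we make no claim about continuous or smooth actions.

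The article is organized as follows. Section 2 translates projections into kernels and shows how projections restrict to boundary strata. Section 3 constructs the splittings. Section 4 proves non-projectedness and completes the classification. Section 5 treats super stable maps.

## 2 Projections and kernels

In this section we reduce the existence of projections to a question about classical spin curves. We work in the complex analytic category, so that all non-existence statements also hold algebraically.

### 2.1 Torus actions and projections

Let $\mathcal X$ be a Deligne–Mumford superstack and $\mathcal J$ the ideal generated by the odd functions. We call the substack $X$ defined by $\mathcal J$ the reduced space. A *projection* is a morphism $\mathcal X\to X$ that restricts to the identity on $X$. A *scaling action* is a holomorphic $\mathbb C^*$-action that is trivial on $X$ and has weight one on $\mathcal J/\mathcal J^2$.

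If $\mathcal X$ is smooth, we write $\mathcal N^\vee=\mathcal J/\mathcal J^2$. A *first-order projection* is a section of the ring homomorphism $(\mathcal O_{\mathcal X}/\mathcal J^3)_{\mathrm{even}}\to\mathcal O_X$. First-order projections exist locally and form a torsor under $TX\otimes\bigwedge^2\mathcal N^\vee$. In particular, they extend over subsets of codimension two.

**Lemma 2.1.1.**

1. *If an even vector field on $\mathcal X$ vanishes on $X$ and acts as the identity on $\mathcal J/\mathcal J^2$, then $\mathcal X$ is projected. This applies to the generator of a scaling action.*
2. *Let $\mathcal X$ be smooth. If its odd dimension is at most one, or if it is two and a first-order projection exists, then $\mathcal X$ is split. Every split $\mathcal X$ carries a scaling action.*

*Proof.* The vector field acts on $\mathcal J^m/\mathcal J^{m+1}$ by $m$. Its kernel is therefore a subring of $\mathcal O_{\mathcal X}$ that maps isomorphically onto $\mathcal O_X$. In (2) we have $\mathcal J^3=0$, so a first-order projection identifies $\mathcal O_{\mathcal X}$ with $\mathcal O_X\oplus\mathcal N^\vee\oplus\bigwedge^2\mathcal N^\vee$. In odd dimension at most one, $\mathcal O_X$ is already the even part of $\mathcal O_{\mathcal X}$. The grading of the exterior algebra is a scaling action. ∎

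### 2.2 Stable spin curves

The reduced space $\overline S=\overline S_{g,k,r}$ of $\overline{\mathcal M}_{g,k,r}$ parametrizes stable spin curves. Let $\pi\colon C\to U$ be the universal curve over an étale chart of $\overline S$. Denote by $\omega$ its dualizing sheaf, by $P$ and $R$ the divisors of NS and Ramond punctures, and by $C^\circ$ the complement of the nodes. We use the following facts from Deligne (1987) and Felder, Kazhdan and Polishchuk (2020).

**(S1)** The spin structure is a flat family $L$ of torsion-free sheaves of rank one with $L^2=\omega(R)$ on $C^\circ$. Every node has a smoothing parameter $t$, and these parameters are part of a coordinate system on $U$. At a Ramond node, $L$ is locally free and $C$ is given by $z_1z_2=t$. At an NS node, $C$ is given by $z_1z_2=-t^2$, and on the nodal curve $L$ is a direct image from the normalization. A separating node is of NS type exactly if each side carries an even number of Ramond punctures.

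**(S2)** Put $K=\omega\otimes L(P)$. Then
$$\mathcal N^\vee=\pi_*K,\qquad \Omega^1_{\overline S}(\log)=\pi_*\,\omega^2(P+R),$$
compatibly with base change. The pairing with a deformation obtained by regluing a disc is the residue pairing. A quadratic differential lies in $\Omega^1_{\overline S}$ exactly if at every node its coefficient of $(dz_1/z_1)^2$ is divisible by $t$.

**(S3)** Supercurves can be glued along NS punctures to form an NS node. An automorphism that is the identity on one branch and $\theta\mapsto-\theta$ on the other acts on the smoothing parameter by $t\mapsto-t$.

By (S1) the sheaf $L$ is Cohen–Macaulay on the total space $C$, so its sections extend over subsets of codimension two.

### 2.3 Kernels

We now describe first-order projections. Let $\Delta$ be the diagonal of $C^\circ\times_UC^\circ$.

**Definition 2.3.1.** Let $q$ be a holomorphic one-form on $U$, regarded as a quadratic differential. A *kernel* for $q$ is a holomorphic section $B$ of $(K\boxtimes K)(\Delta)$ on $C^\circ\times_UC^\circ$ with $B(y,x)=-B(x,y)$ and
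$$B(x,y)=\frac{q(y)}{x-y}+\text{holomorphic}$$
near the points of $\Delta$ that are not punctures. Here we use a local coordinate $z$ and the frames $dz^{3/2}$ and $dz^2$. A *system of kernels* is an $\mathcal O_{\overline S}$-linear assignment $q\mapsto B_q$.

For smooth curves with at most one NS puncture, the next statement is due to Donagi and Witten (2014). The regluing in the proof is the familiar insertion of a gravitino at a point, see Witten (2012).

**Proposition 2.3.2.** *Over any open part of $\overline S$, first-order projections correspond bijectively to systems of kernels.*

*Proof.* Fix a first-order projection. Sections $\chi$ of $L^{-1}(-P)$ are the odd superconformal vector fields $G_\chi$ that preserve the punctures. Away from the punctures, $G_\chi=\chi(z)(\partial_\theta-\theta\partial_z)$.

Let $x\neq y$ be smooth points of the fiber over $b\in U$. Let $\chi_1,\chi_2$ be local sections of $L^{-1}(-P)$ with simple poles at $x$ and $y$. Reglue discs around $x$ and $y$ in the split supercurve by
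$$g_1=\exp(\eta_1G_{\chi_1}),\qquad g_2=\exp(\eta_2G_{\chi_2}),$$
where $\eta_1,\eta_2$ are odd parameters. This gives a $\mathbb C^{0|2}$-point of the moduli space. The projection sends it to $b+\eta_1\eta_2\beta$ with $\beta\in T_bU$.

Since $\eta_i^2=0$, adding a holomorphic section to $\chi_i$ only reparametrizes the disc. Hence $\beta$ depends only on the polar parts of the $\chi_i$. These lie in $K_x^{-1}$ and $K_y^{-1}$. Rescaling and exchanging the $\eta_i$ shows that $\beta$ is bilinear and antisymmetric. The construction works in families, also when $x$ or $y$ passes through a puncture. So $\langle q,\beta\rangle$ is a holomorphic antisymmetric section of $K\boxtimes K$ outside $\Delta$.

Now let $x$ and $y$ lie in one disc without punctures, and take $\chi_1=(z-x)^{-1}$ and $\chi_2=(z-y)^{-1}$. Regluing the whole disc by $g_1g_2$ gives a family that is holomorphic in $(x,y)$ across the diagonal. For $x\neq y$, it is also obtained by regluing small discs around $x$ and $y$, both by $g_1g_2$.

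On the disc around $x$, the factor $g_2$ is a reparametrization. On the disc around $y$, so is $g_1$, once we write $g_1g_2=[g_1,g_2]\,g_2g_1$. The commutator is generated by the even vector field $\pm2\eta_1\eta_2\,\chi_1\chi_2\,\partial_z$. Therefore $\langle q,\beta\rangle$ differs from a holomorphic function by a fixed non-zero multiple of
$$\operatorname{Res}_{z=y}\frac{q(z)\,dz}{(z-x)(z-y)}=\frac{q(y)}{y-x}.$$
The punctures on $\Delta$ have codimension two. After dividing by a universal constant, $\langle q,\beta\rangle$ is thus a kernel for $q$.

Changing the projection by a section of $T\overline S\otimes\bigwedge^2\mathcal N^\vee$ adds a fixed non-zero multiple of that section to the system of kernels. It remains to see that any two systems differ by such a section. Over smooth curves this is the Künneth formula. Near a nodal curve, $K$ is torsion-free on the fiber, so evaluation at suitable disjoint sections $x_1,\dots,x_d$ of $C^\circ$ trivializes $\mathcal N^\vee$. In this trivialization the coefficients of the difference are its values at the points $(x_i,x_j)$, and these are holomorphic.

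We have obtained an equivariant map of torsors, which is a bijection. ∎

### 2.4 Restriction to a vertex

Donagi and Witten (2013) transport non-projectedness between moduli spaces with the help of finite automorphism groups. We apply this principle to the automorphisms in (S3).

Let $\mathcal X=\overline{\mathcal M}_{g,k,r}(N,A)$ be the Deligne–Mumford superstack of super stable maps, see Bruzzo and Hernández Ruipérez (2025). Its reduced space parametrizes stable spin maps. It may be singular, and $N$ may be a point.

**Lemma 2.4.1.** *Let $\mathcal Y$ be a superstack with reduced space $Y$. Let $j\colon\mathcal Y\to\mathcal X$ be obtained by gluing, along NS punctures, a family of super stable maps (the vertex) to families of stable spin maps that are pulled back from purely even bases (the tails). If $\mathcal X$ is projected, then the restriction of the vertex to $Y$ extends to a family of stable spin maps over $\mathcal Y$.*

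*In particular, if the vertex is the universal curve over a moduli space $\mathcal Y$ of super stable curves, mapped to a point of $N$, then $\mathcal Y$ is projected.*

*Proof.* The family $j$ has an automorphism $\varepsilon$ that is the identity on the vertex and $\theta\mapsto-\theta$ on the tails. Composing $j$ with the projection gives a family of stable spin maps over $\mathcal Y$. It extends $j|_Y$, and it has an automorphism extending $\varepsilon|_Y$.

Locally $X=[V/\Gamma]$ with $\Gamma$ finite and $\varepsilon\in\Gamma$, and the new family is a map to the fixed locus of $\varepsilon$ in $V$. By (S3), the smoothing parameter $t$ of a node between the vertex and a tail can be chosen with $\varepsilon^*t=-t$. Hence $t$ vanishes on the new family, and all these nodes persist. Normalizing along them and discarding the tails gives the desired extension. ∎

## 3 Split moduli spaces

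In this section we construct systems of kernels in genus zero and one. By Section 2.1 it suffices to define them on smooth curves and to check that they are holomorphic at a general point of each boundary divisor.

### 3.1 Rational tails

Consider a general point of a boundary divisor on which a set of punctures lies on a rational tail. Let $\mu$ be the number of NS punctures plus half the number of Ramond punctures on the tail.

Contracting the tail gives a smooth family $\bar C$. In a local coordinate $z$ on $\bar C$, these punctures lie at $z_i=uw_i$, and $w=z/u$ is a coordinate on the tail. By (S1) we may take $u=t^2$ if $\mu$ is an integer and $u=t$ otherwise.

Let $\bar K$ be the line bundle on $\bar C$ that agrees with $K$ away from the tail. Near $z=0$ it has the frame
$$\epsilon=\frac{dz^{3/2}}{\prod_{\mathrm{NS}}(z-z_i)\prod_{\mathrm R}(z-z_j)^{1/2}} .$$
On the tail, $\epsilon$ is $u^{3/2-\mu}$ times a frame of $K$.

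Write a quadratic differential as $q=f\,\epsilon^2/dz$ with $f=\sum f_jz^j$. Substituting $z=uw$ and using (S2), we see that a section $q$ of $\Omega^1_{\overline S}$ satisfies
$$f_j\in(u^{2\mu-2-j})\ \text{ for } j<2\mu-2,\qquad f_{2\mu-2}\in(t).\tag{3.1.1}$$
These conditions do not change if $\epsilon$ is multiplied by a unit.

**Lemma 3.1.2.** *Let $\mu\leq2$, let $q$ be a section of $\Omega^1_{\overline S}$, and let $B$ be a kernel for $q$ on $\{t\neq0\}$. Assume that $B$ extends to a holomorphic section of $(\bar K\boxtimes\bar K)(\Delta)$. If $\mu=2$, assume also that this section vanishes on $\{t=0,\ x=0\}$. Then $B$ is a kernel for $q$ across the divisor.*

*Proof.* If $x$ and $y$ lie on the main component there is nothing to prove.

If only $x$ lies on the tail, the change of frame contributes the factor $u^{3/2-\mu}$. This factor is holomorphic for $\mu\leq\frac32$. For $\mu=2$ it equals $t^{-1}$ and is cancelled by the assumed zero.

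If both points lie on the tail, write $B=b(x,y)\,\epsilon(x)\epsilon(y)/(x-y)$. Here $b$ is symmetric and $b(z,z)=f(z)$, so that
$$b=f_0+\tfrac12f_1(x+y)+\text{terms of degree at least two}.$$
We need $u^{2-2\mu}\,b(uw,uw')$ to be holomorphic. As $2\mu-2\leq2$, this follows from (3.1.1). ∎

### 3.2 Genus zero

**Proposition 3.2.1.** *If $k+\frac r2=4$, then $\overline{\mathcal M}_{0,k,r}$ is split.*

*Proof.* Choose a coordinate $z$ for which $\infty$ is not a puncture, and form $\epsilon$ using all punctures. Then $q=f\epsilon^2/dz$ with a quartic polynomial $f$. Put $B_q=b(x,y)\,\epsilon(x)\epsilon(y)/(x-y)$, where
$$b=f_0+f_1\frac{x+y}{2}+f_2\frac{x^2+4xy+y^2}{6}+f_3\frac{xy(x+y)}{2}+f_4\,x^2y^2$$
is the polarization of the binary quartic $f$. Polarization is $\mathrm{GL}_2$-equivariant, so $B_q$ does not depend on the coordinate.

On every boundary divisor one of the two components has $\mu\leq2$, and we regard it as the tail. The formula for $B_q$ is holomorphic on the contracted family. If $\mu=2$, then
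$$b(0,y)=f_0+\tfrac12f_1y+\tfrac16f_2y^2$$
vanishes at $t=0$ by (3.1.1). Lemma 3.1.2 shows that $q\mapsto B_q$ is a system of kernels. Since the odd dimension is two, the claim follows from Proposition 2.3.2 and Lemma 2.1.1. ∎

### 3.3 Genus one

**Proposition 3.3.1.** *The spaces $\overline{\mathcal M}^{+}_{1,2,0}$ and $\overline{\mathcal M}^{-}_{1,2,0}$ are split.*

*Proof.* We give formulas that make sense on smooth and on irreducible nodal curves, also when the two punctures coincide. On such a curve let $dz$ be a generator of $\omega$. Write $q=a\,dz^2$ with $a\in H^0(\mathcal O(p_1+p_2))$, and use $dz$ to trivialize $\omega$.

In the even case $L$ has no cohomology. So there is a unique section $S$ of $(L\boxtimes L)(\Delta)$ with residue one, the Szegő kernel. It is antisymmetric. Put
$$B_q=\tfrac12\big(a(x)+a(y)\big)\,S(x,y).$$
This is the formula that underlies the super period matrix, compare D'Hoker and Phong (2002).

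In the odd case $L$ is trivial. Choose a non-constant $h\in H^0(\mathcal O(p_1+p_2))$ and put
$$B_q=\frac{a(x)h'(y)+a(y)h'(x)}{2\,\big(h(x)-h(y)\big)} .$$
This does not depend on $h$. The denominator vanishes on the diagonal and on the graph of the covering involution of $h$. The numerator vanishes on that graph, because $a$ is invariant and $h'$ is anti-invariant. The poles in $x$ are bounded by $p_1+p_2$, and the residue on the diagonal is $a$.

In both cases we obtain kernels, holomorphic along the divisors of irreducible nodal curves. The only other boundary divisor has both punctures on a rational tail, so $\mu=2$. Near it, $\Omega^1_{\overline S}$ is generated by $dz^2$ and $tq_1$, where $q_1$ has a double pole at $z=0$ for $t=0$.

The kernel $tB_{q_1}$ vanishes at $t=0$ as a section on the contracted family. For $dz^2$, the condition of Lemma 3.1.2 says that at $t=0$ the kernel has at most a simple pole at $x=0$. This holds, since $B_{dz^2}$ is then
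$$S(x,y)\qquad\text{or}\qquad\frac{\wp'(x)+\wp'(y)}{2\,(\wp(x)-\wp(y))}.$$
We conclude as in Proposition 3.2.1. ∎

## 4 Non-projected moduli spaces

In this section we show that the remaining moduli spaces have no projection. Section 4.1 studies a system of kernels along a moving puncture, Section 4.2 excludes six moduli spaces, and Section 4.3 deduces the classification.

### 4.1 A moving puncture

Suppose that a system of kernels on $\overline S$ is given, and that the curves remain in the stable range when one NS puncture $p$ is forgotten. Let $\overline S'$ be the moduli space without $p$, and let $C'\to U'$ be its universal curve over a chart.

The complement of the punctures in $C'^\circ$ is a chart of $\overline S$, with $p$ as the fiber coordinate. A one-form $q$ on it is a quadratic differential with at most a simple pole at $p$. Up to a constant, its residue $\operatorname{res}_p(q)\in\omega_p$ is the restriction of the one-form to the fiber.

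Let $y$ be a section of $C'^\circ$ that avoids the punctures, and trivialize $\omega\otimes L$ along $y$. We define
$$\rho_q(p,y)=\operatorname{Res}_{x=p}B_q(x,y)\in L_p .$$

**Lemma 4.1.1.**

1. *Let $q$ be a local holomorphic one-form on $C'^\circ$. Then $\rho_q(\cdot,y)$ is a holomorphic section of $L$ away from $y$, also at the punctures. Near $y$,*
$$\rho_q(p,y)=\frac{\operatorname{res}_p(q)}{2(p-y)}+\text{holomorphic}.$$
2. *If $q$ is pulled back from $U'$, then $\rho_q(\cdot,y)$ is a holomorphic section of $L$ on all of $C'$.*
3. *If all the sections in (2) vanish, then $\rho_q=\operatorname{res}_p(q)\,\sigma$ for all $q$. On every fiber of $C'$, nodal or not, $\sigma(\cdot,y)$ is a section of $L\otimes\omega^{-1}(y)$ with an actual pole at $y$.*

*Proof.* For $x$ and $y$ near $p$ write
$$B_q=\frac{b(x,y)}{(x-p)(y-p)(x-y)},$$
where $b$ is holomorphic and symmetric, and $b(z,z)=(z-p)^2q(z)$. By symmetry, $b(p,y)=\frac12\operatorname{res}_p(q)\,(y-p)+O((y-p)^2)$. This gives the stated expansion.

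Next let $p$ approach another puncture at $z=0$ on a smooth curve. The stable limit has a rational tail with coordinate $w=z/u$, where $u=z(p)$. The residue $\rho_q$ is holomorphic on $\overline S$ with respect to a frame of $L$ on the tail.

If the other puncture is of Ramond type, then $u=t$. The frame $\sqrt{dw/w}=\sqrt{dz/z}$ is also a frame of $L$ on $C'$, so $\rho_q$ is holomorphic on $C'$.

If it is of NS type, then $u=t^2$ and the frame is $\sqrt{dw}=t^{-1}\sqrt{dz}$. The coefficient of $\rho_q$ with respect to $\sqrt{dz}$ thus has at most a simple pole in $t$. It is a single-valued function of $u=t^2$, and so it has no pole.

What remains of $C'$, including the nodes, has codimension two. This proves (1) and (2).

In (3), $\rho$ factors through the quotient $\omega$ of the cotangent bundle of $C'^\circ$. The resulting section $\sigma$ extends over the nodes. By (1), its polar coefficient at $y$ is $\frac12$. ∎

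We say that $p$ *decouples* if the hypothesis of (3) holds. By continuity it is enough to check this on smooth curves. By (2), it holds whenever $H^0(L)=0$ on the general curve.

**Lemma 4.1.2.** *The puncture $p$ does not decouple if $\overline S'$ contains a curve of one of the following types:*

1. *a smooth curve of genus two without Ramond punctures;*
2. *a smooth elliptic curve $E$ without punctures, attached to a rational tail by an NS node $e$.*

*Proof.* In the first case $L\otimes\omega^{-1}(y)$ has degree zero. In the second case take $y\in E$. By (S1), a section of $L\otimes\omega^{-1}(y)$ restricts on $E$ to a section of $L_E\otimes\omega_E^{-1}(y-e)$, where $L_E$ is the spin structure of $E$. This bundle also has degree zero. In both cases the bundle is non-trivial for general $y$ and has no non-zero section. This contradicts Lemma 4.1.1(3). ∎

### 4.2 Six moduli spaces

In each of the following proofs we assume that a system of kernels exists and derive a contradiction. By Proposition 2.3.2 this excludes a projection.

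**Proposition 4.2.1.** *The space $\overline{\mathcal M}_{0,5,0}$ is not projected.*

*Proof.* Since $L=\mathcal O(-1)$ has no sections, each of the five punctures decouples. On a fixed smooth curve we therefore have
$$\operatorname{Res}_{x=p_i}B_q(x,y)=\operatorname{res}_{p_i}(q)\,\sigma_i(y),$$
where $\sigma_i$ is a section of $\omega\otimes L(P)$ with an actual pole at $p_i$. For $i\neq j$, antisymmetry of $B_q$ gives
$$\operatorname{res}_{p_i}(q)\operatorname{Res}_{p_j}\sigma_i=-\operatorname{res}_{p_j}(q)\operatorname{Res}_{p_i}\sigma_j .$$
There is a quadratic differential with simple poles exactly at the four punctures other than $p_j$. Inserting it shows that $\sigma_i$ has no pole at $p_j$. Hence $\sigma_i$ is a non-zero section of $\omega\otimes L(p_i)=\mathcal O(-2)$, which is impossible. ∎

**Proposition 4.2.2.** *The spaces $\overline{\mathcal M}^{+}_{1,3,0}$ and $\overline{\mathcal M}^{-}_{1,3,0}$ are not projected.*

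*Proof.* In the even case $H^0(L)=0$, so every puncture decouples. This contradicts Lemma 4.1.2(2).

In the odd case fix $E=\mathbb C/\Lambda$ and trivialize $\omega$ and $L$. Fix $p_1$ and $p_2$, and let $p=p_3$ move. By Lemma 4.1.1(2), $c=\rho_{dz^2}(p,y)$ does not depend on $p$.

Let $\zeta$ be the Weierstraß function, with $\zeta(z+\lambda)=\zeta(z)+\eta(\lambda)$ for $\lambda\in\Lambda$. For $p\in\mathbb C$ put
$$q_p=\big(\zeta(z-p)-\zeta(z-p_1)\big)\,dz^2 .$$
This is a holomorphic section of the cotangent bundle of $C'$ along the universal cover of the fiber, also at $p=p_1$ and $p=p_2$. Indeed, its pairings with the motions of the punctures are its residues, which are constant. Its pairing with a deformation of $E$ is an integral over a contour away from the punctures.

By Lemma 4.1.1(1), $F(p)=\rho_{q_p}(p,y)$ is meromorphic on $\mathbb C$. Its only poles are simple poles of residue $\frac12$ at the points of $y+\Lambda$. From $q_{p+\lambda}=q_p-\eta(\lambda)\,dz^2$ we get
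$$F(p+\lambda)=F(p)-\eta(\lambda)\,c .$$
So $F(p)+c\,\zeta(p-y)$ is an elliptic function with at most one simple pole, of residue $\frac12+c$. Thus $c=-\frac12$.

The same argument applies to each puncture. Hence the elliptic function $B_{dz^2}(\cdot,y)$ has residue $1$ at $y$, residue $-\frac12$ at each of the three punctures, and no other poles. This contradicts the residue theorem. ∎

**Proposition 4.2.3.** *The space $\overline{\mathcal M}_{1,1,2}$ is not projected.*

*Proof.* By Lemma 4.1.2(2) it suffices to show that the NS puncture decouples.

Fix a smooth elliptic curve $E$. The bundle $L$ has degree one. After a translation we have $L=\mathcal O([0])$ and $R=[v]+[-v]$, where $v\in E$ is not a two-torsion point. Let $s$ be the canonical section of $L$. The one-forms on $\overline S'$ are
$$q=f\,s^2\,dz,\qquad f\in\langle1,\wp\rangle .$$
By Lemma 4.1.1, $\rho_q(p,y)$ is a holomorphic section of $L$ in $p$ and of $\omega\otimes L$ in $y$. Therefore
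$$\rho_q(p,y)=\ell_v(f)\,s(p)\,s(y)\,dy$$
with a linear form $\ell_v$. It does not depend on the scaling of the isomorphism $L^2\cong\omega(R)$. Locally in $v\in E$, this isomorphism can be chosen holomorphically.

When $v$ approaches a two-torsion point $v_0$, the Ramond punctures collide on a tail with $\mu=1$, and $v-v_0=t^2$. For fixed $f$, the differential $q$ is a section of $\Omega^1_{\overline S'}(\log)$, and so $tq$ is a holomorphic one-form. Hence $t\,\ell_v(f)$ is holomorphic in $t$. Being a function of $t^2$, $\ell_v(f)$ is holomorphic at $v_0$. It follows that $\ell_v(f)$ is holomorphic on $E$, and so $\ell=\ell_v$ does not depend on $v$.

Now take $q=dz^2$, which is a holomorphic one-form on $\overline S'$. For $v\neq0$ we normalize $s^2=dz/(\wp(z)-\wp(v))$, so that $f=\wp-\wp(v)$. Let $v_0$ be a non-zero two-torsion point. At $v=v_0$, the section $s$ has a pole at the node when regarded as a section of the spin structure $L_E$ of the elliptic component. By Lemma 4.1.1(2), $\rho_q(\cdot,y)$ has no such pole. Thus
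$$\ell\big(\wp-\wp(v_0)\big)=0 .$$
The three values $\wp(v_0)$ are distinct, so $\ell=0$. ∎

The even case of the next proposition is due to Donagi and Witten (2013).

**Proposition 4.2.4.** *The spaces $\overline{\mathcal M}^{+}_{2,1,0}$ and $\overline{\mathcal M}^{-}_{2,1,0}$ are not projected.*

*Proof.* By Lemma 4.1.2(1) it suffices to show that the puncture decouples. In the even case $H^0(L)=0$.

In the odd case let $s$ span $H^0(L)$, and fix $q\in H^0(\omega^2)$. Then $\rho_q(p,y)=s(p)\,\tau(y)$ with $\tau\in H^0(\omega\otimes L)$. For fixed general $x$ and $y$, $B_q(x,y)$ is a meromorphic function of $p$. Its only poles are simple ones at $x$ and $y$, with residues $-s(x)\tau(y)$ and $s(y)\tau(x)$.

Multiply by a holomorphic one-form $\nu$ and apply the residue theorem. This gives
$$s(x)\nu(x)\,\tau(y)=s(y)\nu(y)\,\tau(x).$$
So $\tau$ is a multiple of $s\nu$ for every non-zero $\nu$. As $H^0(\omega)$ has dimension two, $\tau=0$. ∎

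### 4.3 The classification

**Theorem 4.3.1.** *For a moduli space of super stable curves the following are equivalent: it carries a scaling action; it is split; it is projected; it is one of the following seventeen spaces.*

- *$\overline{\mathcal M}_{0,k,r}$ with $k+\frac r2\leq4$,*
- *$\overline{\mathcal M}^{\pm}_{1,1,0}$, $\overline{\mathcal M}^{\pm}_{1,2,0}$ and $\overline{\mathcal M}_{1,0,2}$,*
- *$\overline{\mathcal M}^{-}_{2,0,0}$.*

*Proof.* By Lemma 2.1.1, a split space has a scaling action, and a space with a scaling action is projected.

Corrêa and Noja (2026, Theorem 1.1) prove that $\overline{\mathcal M}^-_{2,0,0}$ is split and that $\overline{\mathcal M}^+_{2,0,0}$ is not projected. The other listed spaces have odd dimension at most one or are split by Propositions 3.2.1 and 3.3.1. There are eleven of them in genus zero and five in genus one.

For the remaining spaces we apply Lemma 2.4.1. Group the Ramond punctures in pairs, and call each pair and each NS puncture a *unit*. A non-empty set of units can be attached to a vertex using one NS puncture of the vertex. If the set is a single NS puncture, we keep it as a puncture of the vertex. Otherwise we place the set on a fixed rational tail, which is attached by an NS node. We choose the vertex as follows.

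- If $g=0$ and $k+\frac r2\geq5$, divide the units into five non-empty sets and use $\overline{\mathcal M}_{0,5,0}$.
- If $g=1$, $r=0$ and $k\geq3$, divide them into three non-empty sets and use $\overline{\mathcal M}^{\pm}_{1,3,0}$.
- If $g=1$, $r\geq2$ and $(k,r)\neq(0,2)$, use $\overline{\mathcal M}_{1,1,2}$. Keep one Ramond pair on the vertex and attach all other units at its NS puncture.
- If $g=2$ and $(k,r)\neq(0,0)$, use $\overline{\mathcal M}^{\pm}_{2,1,0}$ and attach all units at its puncture.
- If $g\geq3$, use $\overline{\mathcal M}^{\pm}_{2,1,0}$ with a tail of genus $g-2$ that carries all punctures.

When $r=0$, the parity of the vertex is chosen so that the glued curve has the required parity. None of these vertices is projected, by Section 4.2. ∎

In genus zero, actions with other weights can be excluded as well.

**Corollary 4.3.2.** *For $k\geq5$, every holomorphic $\mathbb C^*$-action on $\overline{\mathcal M}_{0,k,0}$ has vanishing generator.*

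*Proof.* The generator $\xi$ induces a vector field on $\overline S_{0,k,0}$, which descends to the classical moduli space $\overline M_{0,k}$. That space has a finite automorphism group by Bruno and Mella (2013). So $\xi$ vanishes on the reduced space and induces an endomorphism $\phi$ of $\mathcal N^\vee=\pi_*K$.

Fix all punctures but $p_i$, and let $\tau$ be a section of $K$ without a pole at $p_i$. As $p_i$ moves, $\tau$ is a holomorphic section of $\mathcal N^\vee$, also at the collisions. By the argument of Lemma 4.1.1, $\operatorname{Res}_{p_i}\phi(\tau)$ is a holomorphic section of $L=\mathcal O(-1)$, and so it is zero.

Thus $\phi$ preserves the $k$ hyperplanes $\{\operatorname{Res}_{p_i}=0\}$. They are in general position in the $(k-2)$-dimensional space $H^0(K)$. Hence $\phi$ is a scalar, and by compactness this scalar is constant.

A non-zero constant would give a projection by Lemma 2.1.1, contradicting Theorem 4.3.1. So $\phi=0$, and $\xi$ is a nilpotent derivation. A nilpotent derivation with periodic flow vanishes. ∎

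## 5 Moduli spaces of super stable maps

In this section we apply Lemma 2.4.1 to super stable maps. For projective spaces we need one further vertex, the space of pointed super lines.

### 5.1 Super lines

Let $N=\mathbb P(V)$ have dimension $n\geq2$. Locally on the base, a family of maps $\mathbb P^{1|1}\to N$ of degree one has the form
$$[Z_1:Z_2:\Theta]\longmapsto[Z_1a+Z_2b+\Theta\psi].$$
Here $a,b$ are linearly independent $V$-valued even functions on the base, and $\psi$ is a $V$-valued odd function.

The superconformal automorphisms of $\mathbb P^{1|1}$ act on $\mathbb C^{2|1}$ and preserve a non-degenerate orthosymplectic form, see Keßler, Sheshmani and Yau (2023a, Section 3). The image of the inverse form in $\bigwedge^2V$ is
$$\Pi=a\wedge b+c\,\psi\wedge\psi$$
with a constant $c\neq0$. Note that $\psi\wedge\psi=\sum\psi_i\psi_j\,e_i\wedge e_j$ does not vanish. The point $[\Pi]\in\mathbb P(\bigwedge^2V)$ does not depend on the parametrization of the line.

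Let $\mathcal Y=\overline{\mathcal M}_{0,1,0}(N,1)$, and place the puncture at $[1:0:0]$. We obtain a morphism
$$([a],[\Pi])\colon\mathcal Y\to\mathbb P(V)\times\mathbb P(\textstyle\bigwedge^2V).$$
The reduced space $Y$ is a $\mathbb Z_2$-gerbe over the flag variety $F=\{S_1\subset S_2\subset V\}$, and the morphism restricts to the standard embedding of $F$.

The supersymmetry that fixes the puncture shifts $\psi$ by multiples of $a$. A common rescaling of $a$, $b$ and $\psi$ does not change the map. Hence
$$\textstyle\bigwedge^2\mathcal N^\vee=\bigwedge^2(V/S_1)^\vee\otimes\det S_2 .$$

**Proposition 5.1.1.** *Let $Z\to N$ be smooth and proper with non-empty connected fibers, where $Z$ is a purely even Deligne–Mumford stack. Then the map $Y\times_NZ\to F$ does not extend to $\mathcal Y\times_NZ$. In particular, $\mathcal Y$ is not projected. If $n\geq3$, then $\overline{\mathcal M}_{0,0,0}(N,1)$ is not projected either.*

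*Proof.* Consider two morphisms from $\mathcal Y\times_NZ$ to $\mathbb P(V)$, or to $\mathbb P(\bigwedge^2V)$, that both extend the natural map on the reduced space. Modulo $\mathcal J^3$, they differ by a section of the pullback from $F$ of
$$\operatorname{Hom}(S_1,V/S_1)\otimes\textstyle\bigwedge^2(V/S_1)^\vee\otimes\det S_2\qquad\text{or}\qquad\big(\bigwedge^2V/\det S_2\big)\otimes\bigwedge^2(V/S_1)^\vee ,$$
respectively. By the assumption on $Z$, such a section comes from $F$.

On the fibers of $F\to N$ we have $\det S_2=\mathcal O(-1)$. So the first bundle has no sections. The direct image of the second bundle on $N$ is $\bigwedge^2V\otimes\Omega^2_N(2)$, which has no sections by Bott's formula. Therefore every extension agrees with $[a]$, respectively with $[\Pi]$, modulo $\mathcal J^3$.

An extension with values in $F$ would then force $a\wedge\Pi\equiv0$ modulo $\mathcal J^3$. But
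$$a\wedge\Pi=c\,a\wedge\psi\wedge\psi,$$
which is non-zero because $\dim V\geq3$.

A projection of $\overline{\mathcal M}_{0,0,0}(N,1)$, composed with the forgetful map, would give a morphism from $\mathcal Y$ to the Grassmannian of lines. This would force $\Pi\wedge\Pi\equiv0$ modulo $\mathcal J^3$. But
$$\Pi\wedge\Pi\equiv2c\,a\wedge b\wedge\psi\wedge\psi,$$
which is non-zero for $\dim V\geq4$. ∎

**Remark 5.1.2.** All curves in $\mathcal Y$ are smooth, so $\mathcal Y$ is a moduli space of fixed tree type. Hence the smooth torus actions of Keßler, Sheshmani and Yau (2023a) cannot in general be replaced by holomorphic ones, even on a single stratum.

### 5.2 Non-existence of scaling actions

**Theorem 5.2.1.** *Assume that $\overline{\mathcal M}_{g,k,r}(N,A)$ is not empty. It is not projected, and hence carries no scaling action, in each of the following cases:*

1. *$A\neq0$ and $k+\frac r2\geq4$;*
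2. *$N=G/P$ and $2g+k+\frac r2+|A|\geq5$;*
3. *$N=\mathbb P^n$ with $n\geq2$ and $A\neq0$, except for the space of unpunctured lines in $\mathbb P^2$, which is split.*

*Proof.* (1) Since the moduli space is not empty and $A\neq0$, there is a stable spin map of genus $g$ and class $A$ with a single NS puncture. Let $x\in N$ be the image of that puncture. Take the vertex $\overline{\mathcal M}_{0,5,0}$, mapped to $x$, and attach the spin map at one of its punctures. Divide the units into four non-empty sets and attach them at the other four punctures, as in Theorem 4.3.1, with all new tails mapped to $x$. The claim follows from Lemma 2.4.1 and Proposition 4.2.1.

(2) By homogeneity, $A$ is the sum of the classes of $|A|$ rational curves through one point $x$. We count each of these curves as a further unit, so that there are $k+\frac r2+|A|$ units. A set consisting of one such curve is attached directly as a tail. Larger sets are attached through a rational component mapped to $x$.

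If $g=0$, there are at least five units, and we use the vertex $\overline{\mathcal M}_{0,5,0}$. If $g=1$, there are at least three, and we use $\overline{\mathcal M}^{\pm}_{1,3,0}$. If $g=2$, there is at least one, and we use $\overline{\mathcal M}^{\pm}_{2,1,0}$. If $g\geq3$, we use the same vertex and attach all units through a contracted curve of genus $g-2$. In each case the vertex is mapped to $x$, and Lemma 2.4.1 and Section 4.2 apply.

(3) Let $d\geq1$ be the degree. The cases with $d=1$, $g=r=0$ and $k\leq1$ are covered by Proposition 5.1.1, except for unpunctured lines in $\mathbb P^2$. That space has odd dimension one and is split.

In all other cases we take the pointed super line as the vertex. To it we attach one tail of degree $d-1$, parametrized by a stack $Z$ over $N$.

- If $d=1$, let $Z=N$. The tail is a fixed stable spin curve of type $(g,k+1,r)$, mapped to the point of $Z$.
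- If $d=2$ and $g=k=r=0$, let $Z=Y$. The tail is the universal pointed spin line.
- Otherwise let $Z=Y$. The tail is a fixed contracted stable spin curve of type $(g,k+d,r)$, glued to $d-1$ copies of the universal pointed spin line.

This gives a family over $\mathcal Y\times_NZ$. By Lemma 2.4.1, a projection would extend the family of pointed lines from $Y\times_NZ$ to $\mathcal Y\times_NZ$. This contradicts Proposition 5.1.1. ∎
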